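\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\E}{\mathrm E}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ent}{\mathbf H}
\newcommand{\Inf}{\mathbf I}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title{Strongly regular fractalizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

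\begin{document}

\begin{abstract}
A graph $H$ is a \emph{fractalizer} if, at every host order, the only
graphs with the maximum number of induced copies of $H$ are balanced
iterated blow-ups of $H$. Kiem and Wei recently found the first explicit
nontrivial examples, among them the Paley graphs of large prime order.
Their argument rests on an extension theorem for partial symmetries of
these graphs.

We prove that a sufficiently large strongly regular graph, neither complete
nor empty, is a fractalizer if and only if it is primitive. This covers the
Paley graphs of all large prime-power orders and all large conference
graphs, as well as sparse patterns such as rook's graphs, triangular graphs
and Latin square graphs. No assumption is made on the density, the
automorphism group or the partial symmetries of the pattern.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

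\section{Introduction}

How many induced copies of a given graph can a graph on $n$ vertices contain?
This is the inducibility problem of Pippenger and Golumbic~\cite{PG}. We are
concerned with patterns for which the answer is as rigid as possible, in the
sense that every optimal host repeats the pattern at every scale.

Let $H$ be a graph on $k$ vertices. A \emph{copy} of $H$ in a graph $G$ is a
set of $k$ vertices inducing a graph isomorphic to $H$. We write $F(n)$ for
the largest number of copies in an $n$-vertex graph, call the graphs attaining
it \emph{extremal}, and put
\[
 \ind(H):=\lim_{n\to\infty}F(n)\Big/\binom nk .
\]
A \emph{blow-up} of $H$ is a graph with a partition into nonempty parts $V_v$,
$v\in V(H)$, in which two distinct parts $V_u,V_v$ are completely joined if
$uv\in E(H)$ and have no edges between them otherwise. The edges inside the
parts are unrestricted. \emph{Balanced iterated blow-ups} are defined
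recursively. Every graph on fewer than $k$ vertices is one. So is every
blow-up whose part sizes differ by at most one and whose parts induce balanced
iterated blow-ups. These graphs show that $\ind(H)\ge k!/(k^k-k)$~\cite{PG}.
In the terminology of Fox, Huang, and Lee~\cite{FHL}, $H$ is a
\emph{fractalizer} if for every $n$ all extremal graphs on $n$ vertices are
balanced iterated blow-ups of $H$.

\subsection{Fractalizers: small, random, and explicit patterns}

Complete and empty graphs are trivially fractalizers, and there are no others
on at most seven vertices~\cite{LMP}. The pentagon comes close. Lidick\'y,
Mattes, and Pfender~\cite{LMP} determined all its extremal graphs, and the
exceptions all arise from the M\"obius ladder on eight vertices and its
complement.

Large patterns behave better. A random graph is a fractalizer with high
probability~\cite{FHL}; Yuster~\cite{Yuster} independently obtained this
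structure for hosts of order at most $2^{\sqrt k}$. Fox, Sauermann, and
Wei~\cite{FSW} proved that random Cayley graphs of abelian groups are
fractalizers as well.

The first explicit nontrivial examples are due to Kiem and Wei~\cite{KW}. They
proved that the Paley graph $P_p$ is a fractalizer for all large primes
$p\equiv1\pmod4$, and they constructed a second family of Cayley graphs with
the same property. The Paley case is deduced from a criterion with four
hypotheses. The pattern must be prime, any two vertices must be distinguished
by $\Omega(k)$ others, and the number of automorphisms must lie between $2$ and
$k^2$. Finally, every partial automorphism that omits at most $c\sqrt k$
vertices must extend to an automorphism. For $P_p$ the last property comes
from theorems on directions in affine planes.

\subsection{Main results}

A graph is \emph{strongly regular} with parameters $(k,d,\lambda,\mu)$ if it
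has $k$ vertices, is $d$-regular, and any two distinct vertices have $\lambda$
or $\mu$ common neighbors according as they are adjacent or not. It is
\emph{primitive} if both it and its complement are connected. Apart from
complete and empty graphs, the imprimitive ones are the disjoint unions of
cliques $mK_r$ with $m,r\ge2$ and their complements. We refer to~\cite{BVM} for
the standard facts about these graphs.

\begin{theorem}\label{thm:main}
There exists $k_0$ with the following property. Let $H$ be a strongly regular
graph on $k\ge k_0$ vertices that is neither complete nor empty. Then $H$ is a
fractalizer if and only if it is primitive. In that case
\[
 \ind(H)=\frac{k!}{k^k-k}.
\]
\end{theorem}

For a prime power $q\equiv1\pmod4$, the Paley graph $P_q$ joins two elements of
$\F_q$ when their difference is a nonzero square. It is primitive and strongly
regular, with parameters $(q,\frac{q-1}2,\frac{q-5}4,\frac{q-1}4)$. Any
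strongly regular graph with parameters of this form is called a conference
graph.

\begin{corollary}
Every conference graph on at least $k_0$ vertices is a fractalizer. In
particular, so is $P_q$ for every prime power $q\ge k_0$ with $q\equiv1\pmod4$.
\end{corollary}

Thus the Paley theorem of~\cite{KW} is a consequence of the parameters of $P_p$
alone. Theorem~\ref{thm:main} also applies to patterns far outside the earlier
criteria. For instance, the $m\times m$ rook's graph has $2(m!)^2$
automorphisms, and two of its vertices are distinguished by only $O(\sqrt k)$
others. At the other extreme, a strongly regular graph may have no nontrivial
automorphism at all.

Strong regularity cannot be replaced by vertex-transitivity together with
linear separation; see Remark~\ref{rem:taylor}. Some lower bound on $k$ is also
necessary, since $P_5$ is the pentagon. We have not computed $k_0$, and we do
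not decide whether the pentagon is the only primitive exception.

\subsection{Proof ideas and main ingredients}

Given a copy $S$, call a host vertex a \emph{clone} if it can replace a vertex
of $S$. In a blow-up, every vertex is a clone for every transversal copy. Our
first step is an upper bound on the number of copies in which each copy is
penalized for its non-clones (Proposition~\ref{prop:entropy}).

The arguments of \cite{FHL,FSW,KW} start by fixing the labeled image of a
\emph{signature}, a set of vertices that distinguishes all the others. In the
sparsest cases the labels alone would cost a factor $\exp(\sqrt k\log^2k)$ or
so, which is too much. We therefore expose an \emph{unlabeled} copy in random
order, as in the entropy arguments of Radhakrishnan~\cite{Rad} and Chao and
Yu~\cite{CY}; a related averaging over orders appears in~\cite{KNV}. In place
of labels we use tests that recognize non-clones from a random sample of the
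copy. Sampling the signature with a bias towards vertices with many clones
keeps the estimate accurate even when $n$ is close to $k$.

The second step replaces the extension of partial automorphisms. We show that
almost every copy agrees with one reference copy in all but a few places. We
do not try to classify the exceptional vertices. Instead, strong regularity
gives a quadratic identity for them, from which we deduce the following. If
$S$ is a typical copy and $w\notin S$, then some vertex of $S$ never appears
together with $w$ in a typical copy. This is the condition in the hypergraph
Mantel theorem of Mubayi and Pikhurko~\cite{MP}. We prove a version with
stability that is uniform in $k$ and $n$, and it yields an approximate blow-up.

The last step makes the blow-up exact and balanced. Here we follow the plan of
\cite{FSW,KW}, with counting estimates adapted to sparse patterns.

\subsection{Organization}

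Section~\ref{sec:prelim} collects the properties of the pattern.
Sections~\ref{sec:tests} and~\ref{sec:entropy} contain the tests and the entropy
estimate. Section~\ref{sec:stability} produces the approximate partition, and
Section~\ref{sec:exact} completes the proof for primitive graphs.
Section~\ref{sec:limits} treats imprimitive graphs.

\section{Separation, primeness, and clones}\label{sec:prelim}

Until the end of Section~\ref{sec:exact}, $H$ is a primitive strongly regular
graph with parameters $(k,d,\lambda,\mu)$, and $k$ is sufficiently large. The
fractalizer property is invariant under complementation, so we assume
$d\le(k-1)/2$. Put $\Lambda:=\lambda-\mu$. Implicit constants are absolute, and
$o(\cdot)$ refers to $k\to\infty$, uniformly in the pattern and the host.
Logarithms are natural, and $[u\sim v]\in\{0,1\}$ is the indicator of adjacency.

\subsection{Pair separation and modules}

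A vertex other than $u,v$ \emph{distinguishes} $u$ and $v$ if it is adjacent to
exactly one of them. A \emph{module} is a vertex set no two of whose elements
are distinguished by a vertex outside it. The separation bound in the next
lemma is of the kind used by Babai~\cite{Babai}.

\begin{lemma}\label{lem:basic}
We have $d\ge\sqrt{k-1}$, $\mu\le3d^2/k$, and $\lambda,\mu\le2d/3$. Any two
vertices of $H$ are distinguished by at least $2d/3$ vertices. Moreover, $H$ is
prime: it has no module $U$ with $2\le|U|<k$.
\end{lemma}

\begin{proof}
Let $\sigma_1=d-\lambda-1$ and $\sigma_0=d-\mu$. An adjacent pair is
distinguished by $2\sigma_1$ vertices and a nonadjacent pair by $2\sigma_0$.
Counting the edges between the neighbors and the non-neighbors of a vertex gives
\begin{equation}\label{eq:srg}
 d\sigma_1=\mu(k-d-1).
\end{equation}
Since $\mu\ge1$ and $k-d-1\ge(k-1)/2\ge d$, this yields the first two bounds and
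also $\sigma_1\ge\mu$. Hence $\sigma_0+\sigma_1\ge d$.

A nonadjacent pair $u,v$ has a common neighbor $w$, and a vertex distinguishing
$u,v$ distinguishes $u,w$ or $v,w$. Thus $\sigma_0\le2\sigma_1$. The same
argument in the complement gives $\sigma_1\le2\sigma_0$. Therefore
$\sigma_0,\sigma_1\ge d/3$, which proves the remaining bounds.

Suppose $U$ is a module with $2\le|U|<k$. Let $K$ and $Z$ be the sets of outside
vertices adjacent to all of $U$ and to none of $U$. By primitivity both are
nonempty, and there are both an edge and a nonedge between them. Hence
$|U|\le\min(\sigma_0,\sigma_1)$. But $U$ contains the at least
$2\min(\sigma_0,\sigma_1)$ vertices distinguishing two of its elements, a
contradiction.
\end{proof}

We also need to know that deleting vertices creates few modules.

\begin{lemma}\label{lem:modules}
Let $I\subseteq V(H)$ with $|I|\le k/100$. Let $U_1,\dots,U_t$ be disjoint modules
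of $H-I$ with $2\le|U_i|\le k/100$. Then $\sum_i|U_i|\le4|I|$, and $t=0$ if
$|I|<d/4$.
\end{lemma}

\begin{proof}
It suffices to show that every $u\in U_i$ has at least $d/4$ neighbors in $I$.
Define $K$ and $Z$ as above, for $U_i$ in $H-I$. Then
$|K|\le\max(\lambda,\mu)\le2d/3$ and $|Z|\ge k-d-1-k/50\ge0.95(k-d-1)$. Each
$z\in Z$ has $\mu$ common neighbors with $u$, all in $K\cup(N(u)\cap I)$. Each
neighbor of $u$ has at most $\sigma_1$ neighbors in $Z$. By~\eqref{eq:srg},
\[
 |K|+|N(u)\cap I|\ge\mu|Z|/\sigma_1\ge0.95d .\qedhere
\]
\end{proof}

\subsection{The error parameter}

We distinguish three ranges:
\begin{enumerate}[label=(\Alph*),leftmargin=3em]
\item $d\le k^{0.9}$ and $|\Lambda|>d^{0.51}$;
\item $d\le k^{0.65}$ and $|\Lambda|\le d^{0.51}$;
\item all other parameters.
\end{enumerate}
Put $L:=k^{0.01}$ in ranges (A) and (B), and $L:=k^{1.01}/d$ in range (C). In all
cases
\begin{equation}\label{eq:L}
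 k^{0.01}\le L\le k^{0.36},\qquad L=o(d),\qquad L^2(L+|\Lambda|)=o(d^2).
\end{equation}
Indeed, $L\le d^{0.03}$ in ranges (A) and (B). In range (C), either $d>k^{0.9}$
and $L\le d^{0.13}$, or else $d>k^{0.65}$, $L\le d^{0.56}$ and
$|\Lambda|\le d^{0.51}$.

\subsection{Balanced products and clone classes}

Let $\E_k(n)$ be the largest product of $k$ nonnegative integers with sum at most
$n$. Given a host $G$ on $n\ge k$ vertices, write
\[
 a:=\lfloor n/k\rfloor,\qquad \beta:=\log(1+1/a),\qquad
 \alpha:=\log a-\beta a,\qquad \ell(z):=\alpha+\beta z,\qquad \E:=\E_k(n).
\]
Then $n\le2ka$ and $\log2\le\beta a\le1\le\beta(a+1)$. By concavity,
$\log z\le\ell(z)$ for every positive integer $z$, with equality at $a$ and $a+1$.
Consequently
\begin{equation}\label{eq:E}
 \E=e^{k\alpha+\beta n},\qquad\text{and}\qquad
 \E_{k'}(n')\le e^{k'\alpha+\beta n'}\quad\text{for all }k'\ge1,\ n'\ge0 .
\end{equation}
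A balanced blow-up shows that $F(n)\ge\E$.

\begin{definition}
Let $S$ be a copy of $H$ in $G$ and let $s\in S$. A \emph{clone} of $s$ is a vertex
outside $S\setminus\{s\}$ with the same neighbors in $S\setminus\{s\}$ as $s$. Let
$K_S(s)$ be the set of clones of $s$, which includes $s$, and put $n_s:=|K_S(s)|$.
Let $D(S):=V(G)\setminus\bigcup_sK_S(s)$. The \emph{defect} of $S$ is
\[
 \delta(S):=\frac1a\Bigl(|D(S)|+\sum_{s\in S}(n_s-4a)^+\Bigr).
\]
A set $T\subseteq S$ is a \emph{signature} of $S$ if every two distinct vertices of
$S$ are distinguished by a vertex of $T$.
\end{definition}

We use two simple observations. First, $(S\setminus\{s\})\cup\{w\}$ is a copy if
and only if $w\in K_S(s)$. Indeed, by regularity the added vertex must be adjacent
to exactly the vertices of degree $d-1$ in $G[S\setminus\{s\}]$. Second, a vertex of
$S$ that distinguishes $s$ and $s'$ also distinguishes every clone of $s$ from every
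clone of $s'$. In particular, the sets $K_S(s)$ are pairwise disjoint.

\section{Recognizing non-clones from a sample}\label{sec:tests}

Fix $\rho:=1/100$, and for each copy $S$ in $G$ fix an isomorphism
$\varphi_S:G[S]\to H$. Given $T_0,T_1\subseteq S$, the \emph{record} consists of
$T_0$ and $T_1$, together with $\varphi_S|_{T_0}$ in range (C) only. A \emph{test} is
a rule that depends only on $G$ and the record. For each vertex
$w\notin T_0\cup T_1$, it specifies whether $w$ is \emph{excluded} and which vertices
$x\ne w$ \emph{reject} $w$.

\begin{proposition}\label{prop:test}
There is a test with the following properties. Let $S$ be a copy, let $T_0$ be a
signature of $S$, and let $T_1$ contain each vertex of $S$ independently with
probability $\rho$.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2.5em]
\item With probability at least $1-k^{-10}$, no vertex of $S\setminus(T_0\cup T_1)$ is
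excluded or is rejected by a vertex of $S$.
\item For each $w\in D(S)$, with probability at least $1-k^{-10}$, the vertex $w$ is
excluded or is rejected by two vertices of $S$.
\end{enumerate}
\end{proposition}

We give a separate test for each range.

\subsection{Range (A): a small eigenspace}

The eigenvalues of $H$ other than $d$ are the roots of $t^2-\Lambda t-(d-\mu)$. Let
$\theta$ be the root with the sign of $\Lambda$, and let $f$ be its multiplicity.
Then $|\Lambda|\le|\theta|\le|\Lambda|+d^{0.49}$. The squares of the eigenvalues sum
to $kd$, so $k/f\ge d^{0.02}\ge k^{0.009}$.

We use the standard representation of $H$ in this eigenspace~\cite{BVM,DGS}. It
consists of unit vectors $u_x\in\R^f$, $x\in S$, such that
$\langle u_x,u_y\rangle=\kappa_{[x\sim y]}$ for $x\ne y$, where
\[
 \kappa_1=\frac\theta d,\qquad \kappa_0=-\frac{1+\theta}{k-d-1}.
\]
These vectors satisfy
\begin{equation}\label{eq:design}
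 \sum_xu_x=0,\qquad\sum_xu_xu_x^{\mathsf T}=\frac kf\,\mathrm{Id},\qquad
 \sum_{y\sim x}u_y=\theta u_x .
\end{equation}

The graph $G[T_1]$ determines the vectors $u_y$, $y\in T_1$, up to an isometry. If
they do not span $\R^f$, exclude every vertex. Otherwise, for each $w\notin T_1$ there
is at most one unit vector $v_w$ with $\langle v_w,u_y\rangle=\kappa_{[w\sim y]}$ for
all $y\in T_1$. Exclude $w$ if there is none. Put $v_y=u_y$ for $y\in T_1$. Say that
$x$ rejects $w$ if $v_x$ and $v_w$ exist and
$\langle v_x,v_w\rangle\ne\kappa_{[x\sim w]}$.

By the second identity in~\eqref{eq:design}, at least $ck/f$ of the vectors $u_x$ lie
outside any given subspace of codimension $c$. Hence the span of $m$ independent
uniform samples has expected codimension at most $f(1-1/f)^m$. We may generate $T_1$
by taking $m$ to be Poisson with mean $-k\log(1-\rho)\ge\rho k$. So the vectors of
$T_1$ span $\R^f$ except with probability at most $fe^{-\rho k/f}\le k^{-10}$. Assume
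that they do. Then $v_x=u_x$ for all $x\in S$, which gives~(i).

For (ii), suppose that $w\in D(S)$ is not excluded and is rejected by at most one
vertex of $S$. Write $y_x=\langle v_w,u_x\rangle$, and choose $s\in S$ such that
$y_x=\kappa_{[x\sim w]}$ for all $x\ne s$. Let $g(t)=(t-\kappa_0)(t-\kappa_1)$.
By~\eqref{eq:design}, the sum $\sum_xg(\langle v,u_x\rangle)$ is the same for all unit
vectors $v$. Comparing $v=v_w$ with $v=u_s$ gives $g(y_s)=g(1)$.

If $y_s=1$, then $v_w=u_s$ and $w$ is a clone of $s$, a contradiction. So
$y_s=\kappa_0+\kappa_1-1$. If $\theta<0$, then $\kappa_0+\kappa_1<0$, and $y_s<-1$ is
impossible. If $\theta>0$, then $y_s<\theta/d-1\le-1/3+o(1)$. On the other hand,
$\theta y_s=\sum_{x\sim s}y_x\ge d\kappa_0$, so $y_s\ge-O(d/k)=-o(1)$. This
contradiction proves~(ii).

\subsection{Range (B): short paths}

Here $\mu=O(d^{0.47})$ and $\lambda=O(d^{0.51})$ by Lemma~\ref{lem:basic}. Let
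$P(w,x)$ count the pairs $(y,z)\in T_1^2$ with $y\ne x$ and $w\sim y\sim z\sim x$. Say
that $x$ rejects $w$ if at least one of the following holds:
\begin{align}
 \bigl|\rho^{-1}|N(w)\cap N(x)\cap T_1|-\mu-\Lambda[x\sim w]\bigr|&>d^{0.3},
 \label{eq:codtest}\\
 \bigl|\rho^{-2}P(w,x)-\mu d-\Lambda\mu-(\Lambda^2-d)[x\sim w]\bigr|&>d/10 .
 \label{eq:pathtest}
\end{align}
Exclude $w$ if it is rejected by a vertex of $T_1$, or if
$\bigl|\rho^{-1}|N(w)\cap T_1|-d\bigr|>d^{0.52}$.

We use two concentration bounds, each of which fails with probability at most
$k^{-20}$. By Chernoff's inequality, a fixed set $U\subseteq S$ satisfies
\begin{equation}\label{eq:chernoff}
 \rho^{-1}|U\cap T_1|=|U|+O\bigl(\sqrt{|U|\log k}+\log k\bigr).
\end{equation}
The second bound is the quadratic case of the theorem of Kim and Vu~\cite{KV}. Let $Y$
be a multilinear polynomial of degree at most two, with nonnegative coefficients, in
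$k$ independent $0/1$ variables. Suppose that all its first and second partial
derivatives have expectation at most $M'$, and that $M\ge\max(\Ex Y,M')$. Then for
$t>1$ we have $|Y-\Ex Y|=O(t^2\sqrt{MM'})$ except with probability $O(ke^{-t})$. We
take $t=\log^2k$.

Fix $w\in S\cup D(S)$ and put $\tau=N(w)\cap S$. For $x\in S$ let
\[
 m_x=|N(x)\cap\tau|,\qquad e_x=m_x-\mu-\Lambda[x\sim w].
\]
Call $x$ \emph{heavy} if $|e_x|>2d^{0.3}$. Assume that \eqref{eq:chernoff} holds for
$\tau$ and for all the sets $N(x)\cap\tau$. If $\bigl||\tau|-d\bigr|>2d^{0.52}$, then
$w$ is excluded. Since $m_x\le O(d^{0.51})+|e_x|$, every heavy $x\ne w$ satisfies
\eqref{eq:codtest}, and no $x$ with $e_x=0$ does.

If $w\in S$, then $|\tau|=d$, the only heavy vertex is $w$, and $e_x=0$ for $x\ne w$.
For both (i) and (ii) we may therefore assume that
$\bigl||\tau|-d\bigr|\le2d^{0.52}$, that the set $Z$ of heavy vertices has at most one
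element, and that $Z\cap T_1=\varnothing$.

Let $x\in S\setminus Z$. Then $P(w,x)$ equals the number $Y$ of pairs $(y,z)$ as above
with $z\notin Z$. Regard $Y$ as a polynomial in the indicators of $T_1$, without
conditioning on $Z\cap T_1$. We have
\begin{align*}
 \rho^{-2}\Ex Y
 &=\mu\bigl(|\tau|-[x\sim w]\bigr)+\Lambda m_x
   -\sum_{h\in Z}[x\sim h]\bigl(m_h-[x\sim w]\bigr)\\
 &=\mu d+\Lambda\mu+\Lambda^2[x\sim w]-\sum_{h\in Z}[x\sim h]m_h+O(d^{0.99}).
\end{align*}
Thus $\Ex Y=O(d^{1.47})$. The derivative at a vertex $v$ is at most
$\max(\lambda,\mu)$ from its role as $y$, plus at most $m_v$ from its role as $z$. The
second term occurs only if $v$ is not heavy. Second derivatives are at most $2$. So we
may take $M'=O(d^{0.51})$, and $Y-\Ex Y=O(d^{0.99}\log^4k)=o(d)$. The left side of
\eqref{eq:pathtest} is therefore $|B_x|+o(d)$, where
\[
 B_x:=d\,[x\sim w]-\sum_{h\in Z}[x\sim h]m_h .
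\]

If $w\in S$, then $Z=\{w\}$ and $m_w=d$, so $B_x=0$. A union bound gives (i).

Now let $w\in D(S)$. If $Z=\varnothing$, or if $Z=\{h\}$ with $m_h<4d/5$, then
$B_x\ge d/5$ for every $x\in\tau\setminus Z$, and all these vertices reject $w$.
Suppose finally that $Z=\{h\}$ and $m_h\ge4d/5$. As $w$ is not a clone of $h$, some
$x\in S\setminus\{h\}$ has $[x\sim w]\ne[x\sim h]$. Then $|B_x|\ge4d/5$, so both $x$
and $h$ reject $w$. This proves (ii).

\subsection{Range (C): labels}

Each $x\in T_0$ carries the label $\varphi_S(x)$. Give a vertex $w\notin T_0$ the label
$v$ if $v$ is the unique vertex of $H-\varphi_S(T_0)$ whose neighbors in
$\varphi_S(T_0)$ correspond to those of $w$ in $T_0$. Exclude the unlabeled vertices. A
labeled vertex $x$ rejects a labeled vertex $w$ if their labels coincide, or if their
adjacency differs from that of their labels.

Since $T_0$ is a signature, each $s\in S$ receives the label $\varphi_S(s)$, and (i)
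follows. If $w\in D(S)$ has the label $\varphi_S(s)$, then $w$ is rejected by $s$ and by
a vertex of $S$ distinguishing $w$ from $s$. This gives (ii) and completes the proof of
Proposition~\ref{prop:test}.\qed

\section{The entropy estimate}\label{sec:entropy}

The following bound holds in every host, extremal or not.

\begin{proposition}\label{prop:entropy}
For every graph $G$ on $n\ge k$ vertices,
\[
 \sum_Se^{\delta(S)/10}\le e^L\,\E_k(n),
\]
where the sum is over all copies of $H$ in $G$.
\end{proposition}

\begin{proof}
Write $\Ent$ for entropy and $\Inf$ for mutual information. We show that a random copy
$S$ with an arbitrary distribution satisfies
\begin{equation}\label{eq:goal}
 \Ent(S)+\Ex\,\delta(S)/10\le\log\E+L .
\end{equation}
The proposition follows by taking the distribution proportional to $e^{\delta(S)/10}$.
We abbreviate $D=D(S)$.

\medskip\noindent\emph{Step 1: a biased signature.}
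Let $p=20(\log k)/d$. Put $b_s=a$ if $n_s\le a$, and $b_s=a+1$ otherwise. Given $S$, let
$T_0$ contain each $s\in S$ independently with probability $\pi_s=pb_s/a\in[p,2p]$. It
fails to be a signature with probability at most $k^2e^{-2pd/3}\le k^{-10}$.

Consider the probability distribution $Q(T)=(p/a)^{|T|}(1+p/a)^{-n}$ on subsets of
$V(G)$. Then
\begin{align*}
 \Inf(S;T_0)&\le\Ex\log\frac{\Prob(T_0\mid S)}{Q(T_0)}
 \le\Ex\Bigl[\sum_{s\in T_0}\log b_s+\frac{pn}a-\sum_{s\in S\setminus T_0}\pi_s\Bigr]\\
 &=\Ex\Bigl[\sum_{s\in S}\pi_s\ell(n_s)+\frac pa|D|
   +\frac pa\sum_{s\in S}(b_s-n_s)(\beta b_s-1)+\sum_{s\in S}\pi_s^2\Bigr].
\end{align*}
Here we used $\log b_s=\ell(n_s)+\beta(b_s-n_s)$ and $n=|D|+\sum_sn_s$. Every product
$(b_s-n_s)(\beta b_s-1)$ is nonpositive, because $\beta a\le1\le\beta(a+1)$. Also
$\sum_s\pi_s^2\le4p^2k=O(\log^2k)$. Therefore
\begin{equation}\label{eq:step1}
 \Inf(S;T_0)\le\Ex\Bigl[\sum_{s\in T_0}\ell(n_s)+\frac pa|D|\Bigr]+O(\log^2k).
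\end{equation}

\medskip\noindent\emph{Step 2: a random order.}
Let $r=k-|T_0|$, and let $Y_1,\dots,Y_r$ be a uniformly random ordering of
$S\setminus T_0$. Independently, choose a binomial random variable $m$ with parameters
$r$ and $\rho$, and a set $T_0'$ containing each element of $T_0$ with probability
$\rho$. Put $T_1=T_0'\cup\{Y_1,\dots,Y_m\}$. Given $S$ and $T_0$, this set is distributed
as in Proposition~\ref{prop:test}.

Let $\Omega$ consist of $T_0,T_0',m$, together with $\varphi_S|_{T_0}$ in range (C). The
pair $(T_0',m)$ is independent of $S$ given $T_0$. In range (C), the labels have
conditional entropy at most $2pk\log k=o(L)$. Hence
\begin{equation}\label{eq:chain}
 \Ent(S)\le\Inf(S;T_0)+o(L)+\Ent(Y_1,\dots,Y_r\mid\Omega)-\Ex\log r! .
\end{equation}

Consider the step at which $T=T_0\cup\{Y_1,\dots,Y_j\}$ is known and $i=r-j\ge1$ vertices
remain. Call $w\notin T$ \emph{admissible} if
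\begin{itemize}[leftmargin=2.5em]
\item for every $x\in T$, some vertex of $T$ distinguishes $w$ and $x$; and
\item if $j\ge m$, then $w$ is neither excluded nor rejected by a vertex of $T$.
\end{itemize}
For admissible $w$, let $z(w)$ count the admissible vertices with the same neighbors in
$T$ as $w$, and put $\psi(w)=1/\max(a,z(w))$. Put $\psi(w)=k^{-3}/a$ for all other
$w\notin T$.

The function $\psi$ is determined by $\Omega,Y_1,\dots,Y_j$. Given these and $S$, the
vertex $Y_{j+1}$ is uniform in $S\setminus T$. Apply the chain rule, Gibbs' inequality
with the distribution proportional to $\psi$, and the bound $\log t\le t-1$ with
$t=\sum_w\psi(w)/i$. This gives
\begin{equation}\label{eq:gibbs}
 \Ent(Y_1,\dots,Y_r\mid\Omega)-\Ex\log r!\le\Ex\sum_{j=0}^{r-1}\frac{\Psi_j}{r-j},
 \qquad
 \Psi_j:=\sum_{s\in S\setminus T}\Bigl(\log\frac1{\psi(s)}-1\Bigr)+\sum_{w\notin T}\psi(w).
\end{equation}

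\medskip\noindent\emph{Step 3: bounding one step.}
Define $h(z)=\ell(z)-0.4(z-4a)^+/a$. This function is increasing, with slope at most
$1/a$. For every positive integer $z$,
\begin{equation}\label{eq:h}
 \log\max(a,z)+\min(z/a,1)-1\le h(z).
\end{equation}
For $z<a$ this follows from $\beta\le1/a$. For $a\le z\le4a$ it says $\log z\le\ell(z)$.
For larger $z$ it follows from $\beta-0.4/a\ge1/(4a)$.

Let $\mathcal E$ be the event that $T_0$ is a signature, $|T_0|\le k/100$, $m\le k/90$,
and the conclusion of Proposition~\ref{prop:test}(i) holds. Its probability is
$1-O(k^{-10})$. On $\mathcal E$, the vertices of $S\setminus T$ are admissible and have
distinct neighborhoods in $T$. No clone of a vertex of $T$ is admissible. Hence
$z(s)\le n_s+x_s$ for $s\in S\setminus T$, where $x_s$ counts the admissible vertices of
$D$ with the same neighbors in $T$ as $s$.

Let $X_j$ be the total number of admissible vertices in $D$. Apply \eqref{eq:h} to each
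$z(s)$, and use $\psi\le1/a$ for the remaining admissible vertices, all of which lie in
$D$. On $\mathcal E$ we obtain
\[
 \Psi_j\le\sum_{s\in S\setminus T}h(n_s)+\frac{X_j}a+\frac2{k^2}.
\]
Outside $\mathcal E$ we still have $\Psi_j\le\sum_{s\in S\setminus T}h(n_s)+O(k\log k)$.
Indeed, $\log(1/\psi)\le\log a+O(\log k)$, $\sum_w\psi(w)\le2k$, and
$h(n_s)\ge\alpha\ge\log a-1$. Since the order is uniform, the right side of
\eqref{eq:gibbs} is at most
\begin{equation}\label{eq:step3}
 \Ex\sum_{s\in S\setminus T_0}h(n_s)
 +\frac1a\,\Ex\Bigl[\mathbf 1_{\mathcal E}\sum_{j=0}^{r-1}\frac{X_j}{r-j}\Bigr]+o(1).
\end{equation}

\medskip\noindent\emph{Step 4: the contribution of a non-clone.}
Fix $S$ and $w\in D$. On $\mathcal E$, the steps $j<m$ contribute at most
$m/(r-m)\le0.012$ to $\sum_j\mathbf 1\{w\text{ is admissible}\}/(r-j)$.

For the later steps, condition on $\Omega,Y_1,\dots,Y_m$, and suppose that the conclusion
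of Proposition~\ref{prop:test}(ii) holds for $w$. If $w$ is excluded, or is rejected by a
vertex of $T_0\cup T_1$, it is never admissible again. Otherwise it is admissible only
while two specified vertices among the last $r'=r-m$ are both unexposed. The expected
contribution is then at most
\[
 \sum_{i=1}^{r'}\frac1i\cdot\frac{i(i-1)}{r'(r'-1)}=\frac12 .
\]
Allowing for the failure probability $k^{-10}$, the middle term of \eqref{eq:step3} is at
most $0.52\,\Ex|D|/a$.

Finally, $\sum_{s\in S}\ell(n_s)=\log\E-\beta|D|$ by~\eqref{eq:E}. Combining
\eqref{eq:step1}, \eqref{eq:chain} and \eqref{eq:step3} gives
\[
 \Ent(S)\le\log\E-(\beta a-0.52-p)\,\frac{\Ex|D|}a
 -0.4(1-2p)\,\Ex\sum_{s\in S}\frac{(n_s-4a)^+}a+o(L).
\]
Since $\beta a\ge\log2>0.69$ and $p=o(1)$, this proves~\eqref{eq:goal}.
\end{proof}

\begin{corollary}\label{cor:spread}
Every set $U\subseteq V(G)$ is contained in at most $e^L(e/a)^{|U|}\,\E$ copies.
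\end{corollary}

\begin{proof}
Replace each vertex of $U$ by $a$ twins. Every copy containing $U$ gives $a^{|U|}$ copies
in the new graph. By Proposition~\ref{prop:entropy} and~\eqref{eq:E}, the new graph has at
most $e^L\E_k(n+(a-1)|U|)\le e^{L+|U|}\E$ copies.
\end{proof}

\section{Local stability at the top level}\label{sec:stability}

From now on $G$ is extremal, so it has at least $\E$ copies. By the preceding section, a
uniformly random copy $S$ satisfies
\begin{equation}\label{eq:spread}
 \Prob(\delta(S)>30L)\le e^{-2L},\qquad\text{and}\qquad
 \Prob(U\subseteq S)\le e^L(e/a)^{|U|}\quad\text{for every }U .
\end{equation}

Suppose we are given disjoint sets $V_v\subseteq V(G)$ indexed by the vertices of $H$, or
of a copy of $H$. For $v\ne v'$, a pair $u\in V_v$, $u'\in V_{v'}$ is \emph{wrong} if
$[u\sim u']\ne[v\sim v']$. A subset of $\bigcup_vV_v$ is \emph{clean} if it meets each
$V_v$ at most once and contains no wrong pair.

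\subsection{Cleaning the clone classes}

A small defect says nothing directly about the adjacencies between clones. To control them
we resample the copy, since a new vertex destroys the clones that form wrong pairs with it.
The argument is in the spirit of Kleitman and Winston~\cite{KlW}.

\begin{lemma}\label{lem:tame}
With probability at least $1-e^{-L}$, a uniformly random copy $S$ has the following
property. There is a set $W\supseteq D(S)$ with $|W|\le700La$ such that the sets
$K_S(s)\setminus W$ have size at most $8a$ and span at most $700La^2$ wrong pairs.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}, a random partition of $V(H)$ into three sets consists of
signatures with positive probability. Fix such a partition, and let $P$ be one of its sets.

Let $X=(X_v)_{v\in V(H)}$ be a uniformly random induced embedding of $H$ in $G$. For each
$v\notin P$ in turn, replace $X_v$ by a uniformly random clone of it in the current copy.
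Each step preserves the uniform distribution, so the final embedding $X'$ is uniform. We
identify embeddings with their images when writing $K$, $D$ and $\delta$.

By \eqref{eq:spread} and Markov's inequality, the following holds except with probability
$(3k+1)e^{-2L}\le e^{-L}$. We have $\delta(X)\le30L$, and
$\Prob(\delta(X')>30L\mid X)\le1/k$ for all three choices of $P$. Fix such an $X$. Then
$\Ex|D(X')|\le30La+n/k\le32La$.

For $v\notin P$, let $B_v$ be the set of vertices outside $X(P)$ with the same neighbors in
$X(P)$ as $X_v$. These sets are disjoint. As $P$ is a signature, at every stage $B_v$
contains all clones of the current image of $v$ and no clones of other vertices. It follows
that $\sum_v(|B_v|-4a)^+\le a\delta(X)$. So the sets $B_v$ of size greater than $8a$ have
at most $60La$ vertices in total. Discard them.

The remaining vertices of the classes $K_X(X_v)$, $v\notin P$, are initially \emph{alive}.
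A vertex $w\in K_X(X_v)$ \emph{dies} when, for some $v'\ne v$, the new vertex $X'_{v'}$
satisfies $[w\sim X'_{v'}]\ne[v\sim v']$. A living vertex is a clone in the current copy.
Every dead vertex lies in $D(X')$, because no label is resampled twice.

When $v$ is resampled, each living vertex of $K_X(X_v)$ is chosen with probability at least
$1/(8a)$. If it is chosen, all living vertices forming a wrong pair with it die. Let $M$ be
the number of dead vertices at the end, and let $M'$ be the number of wrong pairs among the
survivors. The set of living vertices only shrinks, so summing over the steps gives
\[
 32La\ge\Ex M\ge\frac{2\,\Ex M'}{8a}.
\]
Hence some outcome has $M+M'/a\le160La$.

Take such an outcome for each choice of $P$. Let $W$ consist of $D(X)$ and all discarded or
dead vertices. Any two labels lie outside one of the three sets $P$, so $W$ has the required
properties.
\end{proof}

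\subsection{A reference copy}

Put $\eps:=e^{-L/2}$. We next find a single copy with which almost all others can be compared.

\begin{lemma}\label{lem:reference}
There are a copy $S_0$ and an integer $J$ with $3\le J=O(L)$ such that the following holds
for all but an $\eps$-fraction of the copies $S$. Some set $C_S\subseteq S_0$ with
$|C_S|\ge k-J$ is clean with respect to the classes $K_S(s)$.
\end{lemma}

\begin{proof}
Fix $S$ and $W$ as in Lemma~\ref{lem:tame}, and let $S_0$ be a uniformly random copy. Put
$m=\lceil700e^4L\rceil$. By~\eqref{eq:spread}, the probability that $S_0$ contains $m$
vertices of $W$ is at most
\[
 e^L\,\frac{(700e^2L)^m}{m!}\le e^{L-m}\le e^{-L}.
\]
The same bound holds for the probability that it contains $m$ disjoint wrong pairs outside
$W$. The probability that it has $t=\lceil k/100\rceil$ vertices in one set
$K_S(s)\setminus W$ is at most $ke^L(8e)^t/t!\le e^{-L}$.

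Suppose that none of these events occurs. Delete from $S_0$ its vertices in $W$, and then
the vertices of a maximal matching of wrong pairs. At most $J:=3m<d/4$ vertices are deleted.
In the remaining graph, the intersection with each class is a module of size at most $k/100$.
By Lemma~\ref{lem:modules} it has at most one vertex, so the remaining set is clean. The total
failure probability over $S$ and $S_0$ is at most $4e^{-L}\le\eps$, and we fix $S_0$ by
averaging.
\end{proof}

Call the copies $S$ in Lemma~\ref{lem:reference} \emph{aligned}, and let $\cG$ be the
$k$-uniform hypergraph that they form. Then $|\cG|\ge(1-\eps)\E$. For $S\in\cG$, let
$\pi_S:C_S\to S$ send each vertex to the vertex of which it is a clone. This map is injective
and preserves adjacency and nonadjacency. Moreover,
\begin{equation}\label{eq:clone}
 [u\sim x]=[u\sim\pi_S(x)]\qquad\text{for }x\in C_S\text{ and }u\in S\setminus\{\pi_S(x)\}.
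\end{equation}

For vertices of a hypergraph, write $u\perp v$ if $u=v$ or no edge contains both. The next
lemma takes the place of the rigidity hypotheses in \cite{FSW,KW}. Its quadratic polynomial
is the one familiar from the theory of two-distance sets~\cite{DGS}.

\begin{lemma}\label{lem:tent}
If $S_1,S_2\in\cG$ and $w\in S_2$, then $s\perp w$ in $\cG$ for some $s\in S_1$.
\end{lemma}

\begin{proof}
Suppose not, and write $\pi_i=\pi_{S_i}$. Let $C$ be obtained from $C_{S_1}\cap C_{S_2}$ by
removing the vertex that $\pi_2$ maps to $w$, if there is one. Put
$A_i=S_i\setminus\pi_i(C)$. Then $w\in A_2$ and $|A_1|=|A_2|\le2J+1$.

Let $x,x'\in C$, not necessarily distinct. The number of common neighbors of $\pi_i(x)$ and
$\pi_i(x')$ in $S_i$ is $d$, $\lambda$ or $\mu$, and it does not depend on $i$. Neither does
the number of those lying in $\pi_i(C)$. Subtracting and using~\eqref{eq:clone}, we get
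\[
 |N(x)\cap N(x')\cap A_1|=|N(x)\cap N(x')\cap A_2| .
\]
Write $c(u)=|N(u)\cap N(w)\cap C|$. Sum this identity over all $x,x'\in N(w)\cap C$, and
separately over $x=x'\in N(w)\cap C$. We find that $\sum_uc(u)^2$ and $\sum_uc(u)$ each take
the same value on $A_1$ as on $A_2$. So for $g(t)=(t-\lambda)(t-\mu)$,
\begin{equation}\label{eq:quadratic}
 \sum_{u\in A_1}g(c(u))=\sum_{u\in A_2}g(c(u)).
\end{equation}

By our assumption, $w\notin A_1$, and every $u\in A_1\cup A_2$ other than $w$ lies with $w$ in
some $S\in\cG$. Remove from $C\cap C_S$ the vertices that $\pi_S$ maps to $u$ or $w$, and call
the result $C'$. Then $|C'|\ge k-3J-3$. By~\eqref{eq:clone}, the vertices $u$ and $w$ have
equally many common neighbors in $C'$ and in $\pi_S(C')$. They have $\lambda$ or $\mu$ common
neighbors in $S$. Hence $c(u)$ is within $4J$ of $\lambda$ or $\mu$, and
$|g(c(u))|\le4J(4J+|\Lambda|)$.

It now follows from \eqref{eq:quadratic} and \eqref{eq:L} that
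$g(c(w))=O(L^2(L+|\Lambda|))=o(d^2)$. But $c(w)\ge d-|A_2|$, so
$g(c(w))\ge(d/3-2J-1)^2$ by Lemma~\ref{lem:basic}. This is a contradiction.
\end{proof}

\subsection{A hypergraph Mantel lemma}

For fixed $k$ and large $n$, the bound in the next lemma follows from the theorem of Mubayi
and Pikhurko~\cite{MP}. We need it for all $n$, together with a stability statement.

\begin{lemma}\label{lem:mantel}
Let $\cG$ be a $k$-uniform hypergraph on $n$ vertices. Suppose that for every non-isolated
vertex $w$, every edge contains a vertex $s$ with $s\perp w$. Then $|\cG|\le\E_k(n)$.

If moreover $n\ge k\ge2$ and $|\cG|\ge(1-\eps)\E$ with $\eps\le1/2$, then there are disjoint
sets $V_1,\dots,V_k$ such that at least $(1-12k\eps)\E$ of their transversals are edges.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Let $V'$ be the set of non-isolated
vertices, let $n'=|V'|$, and put $I(v)=\{u\in V':u\perp v\}$. The link of $v\in V'$ lives on
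$V'\setminus I(v)$ and inherits the hypothesis. Hence
\[
 |I(v)|\deg(v)\le|I(v)|\,\E_{k-1}(n'-|I(v)|)\le\E_k(n).
\]
Since $\perp$ is symmetric,
\begin{equation}\label{eq:mantel}
 n'|\cG|\le\sum_{S\in\cG}\sum_{w\in V'}|I(w)\cap S|=\sum_{v\in V'}|I(v)|\deg(v)\le n'\E_k(n).
\end{equation}
This proves the first assertion.

Under the additional assumption, \eqref{eq:mantel} gives an edge $\{s_1,\dots,s_k\}$ for which
the set $W$ of vertices lying in two or more of the sets $I(s_i)$ has size at most $2\eps n$.
Put $V_i=I(s_i)\setminus W$. Every edge meets every $I(s_i)$, so an edge avoiding $W$ is a
transversal of $V_1,\dots,V_k$. By~\eqref{eq:E}, every degree is at most
$\E_{k-1}(n-1)\le e\E/a$. Thus at most $2\eps n\cdot e\E/a\le11k\eps\E$ edges meet $W$.
\end{proof}

\subsection{The approximate partition}

\begin{definition}
A \emph{$\gamma$-partition} of $G$ is a partition of $V(G)$ into a set $W$ and \emph{parts}
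$V_v$, $v\in V(H)$, such that
\[
 |W|\le\gamma a,\qquad a/3\le|V_v|\le4a,\qquad\prod_v|V_v|\ge\E/2,
\]
and every vertex outside $W$ lies in at most $\gamma a$ wrong pairs.
\end{definition}

Put $\gamma_0:=\eps^{1/3}=e^{-L/6}$. This is smaller than any fixed negative power of $k$.

\begin{proposition}\label{prop:partition}
The graph $G$ has a $\gamma_0$-partition with parts of size at most $3a$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:mantel} to the aligned copies, and put $\eta=12k\eps$. Then
$(1-\eta)\E\le\prod_i|V_i|\le\E$, so by~\eqref{eq:E},
\[
 \beta\Bigl(n-\sum_i|V_i|\Bigr)+\sum_i\bigl(\ell(|V_i|)-\log|V_i|\bigr)\le2\eta .
\]
All terms are nonnegative. Also $\ell(z)-\log z\ge0.19$ if $z\le a/2$ or $z\ge3a$. Therefore
$a/2\le|V_i|\le3a$, and at most $4\eta a$ vertices lie outside the sets $V_i$.

A uniformly random transversal $S=\{s_1,\dots,s_k\}$ fails to be a copy with probability at
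most $\eta$. For $i<j$, choose $u\in V_i$ and $u'\in V_j$ uniformly and independently. Replace
first $s_i$ by $u$ and then $s_j$ by $u'$. Both new transversals are uniform. If they and $S$
are all copies, then $u$ is a clone of $s_i$ in $S$, and $u'$ is a clone of $s_j$ in the
intermediate copy. So $[u\sim u']=[s_i\sim s_j]$ in that case.

By averaging, there is a transversal copy $S$ such that, when the sets $V_i$ are indexed by
its vertices, the number of wrong pairs is at most
\[
 9a^2\binom k2\frac{2\eta}{1-\eta}\le10k^2\eta a^2 .
\]
Let $W$ consist of the vertices outside the sets $V_i$ and those lying in more than
$\gamma_0a$ wrong pairs. Then $|W|\le(4\eta+20k^2\eta/\gamma_0)a\le\gamma_0a$. The sets
$V_i\setminus W$ have size at least $a/3$, and the product of their sizes is at least
$(1-\eta)(1-2\gamma_0)^k\E\ge\E/2$.
\end{proof}

\section{From approximate to exact structure}\label{sec:exact}

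We use two consequences of the definition of a $\gamma$-partition. The wrong pairs have density
at most $3\gamma$ between any two parts. Also, at most $(3k/a)^t\,\E$ sets contain one vertex
from each of $k-t$ parts and no other vertices.

\subsection{Copies through a vertex or a pair}

\begin{lemma}\label{lem:unclean}
Suppose that $G$ has a $\gamma$-partition with $e^{-L}\le\gamma\le k^{-1000}$. Let $R$ be a set
of one or two vertices. Then at most $k^{1000}\gamma\,\E/a^{|R|}$ copies $S\supseteq R$ are such
that $S\setminus R$ is not clean.
\end{lemma}

\begin{proof}
First consider the copies for which $S\setminus R$ has $t=\lceil k/100\rceil$ vertices in one
part. By Corollary~\ref{cor:spread}, their number is at most
\[
 k\,\frac{(4a)^t}{t!}\,e^L(e/a)^{t+|R|}\,\E\le\gamma\,\E/a^{|R|}.
\]

For any other copy $S$ under consideration, let $I$ consist of $R$, the $m_1$ vertices of
$(S\setminus R)\cap W$, and the vertices of a maximal matching of wrong pairs in the rest of $S$.
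Let $m_2$ be the size of this matching, and put $m=m_1+m_2$ and $Q=S\setminus I$. The sets
$Q\cap V_v$ are modules of $G[Q]$. If $m=0$, then $Q=S\setminus R$ is clean by
Lemma~\ref{lem:modules}. Hence $m\ge1$ and $|I|\le4m$.

Suppose that $Q$ meets exactly $|Q|-x$ parts. If $|I|\le k/100$, then $x\le4|I|$ by
Lemma~\ref{lem:modules}. Otherwise $x\le k\le100|I|$. In both cases $|I|+x\le404m$.

Given $m_1,m_2,x$, the number of choices for $I$ is at most
\[
 (\gamma a)^{m_1}(n\gamma a)^{m_2}\le(2k\gamma)^ma^{|I|-|R|}.
\]
The number of choices for $Q$ is at most
\[
 (3k/a)^{|I|+x}\,\E\cdot n^x\le(6k^2)^{404m}\,\E/a^{|I|}.
\]
For each $m$ there are at most $k^m$ choices of $(m_1,x)$. These copies therefore number at most
$\sum_{m\ge1}(k^{900}\gamma)^m\,\E/a^{|R|}$, and the lemma follows.
\end{proof}

\subsection{Absorbing the exceptional vertices}

Put $\gamma_1:=k^{1001}\gamma_0$.

\begin{lemma}\label{lem:absorb}
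The graph $G$ has a $\gamma_1$-partition with $W=\varnothing$.
\end{lemma}

\begin{proof}
Take the partition from Proposition~\ref{prop:partition}, and let $w\in W$. For $v\in V(H)$ put
$M_v=\prod_{v'\ne v}|V_{v'}|$, so that $\E/(8a)\le M_v\le3\E/a$. Let $\zeta_v$ be the fraction of
the transversals of the parts other than $V_v$ to which $w$ is joined as $v$ is joined in $H$.

By regularity, a clean set of size $k-1$ missing $V_v$ forms a copy with $w$ only if $w$ is joined
to it in this way. By Lemma~\ref{lem:unclean}, the vertex $w$ lies in at most
$\sum_v\zeta_vM_v+k^{1000}\gamma_0\E/a$ copies.

Each $\zeta_v$ is a product with one factor for each of the other parts. For $v\ne v'$, every
vertex of $H$ distinguishing $v$ and $v'$ contributes a factor $t(1-t)\le1/4$ to
$\zeta_v\zeta_{v'}$. So all the $\zeta_v$ except the largest are at most $2^{-2d/3}\le\gamma_0$.
If $\zeta_v$ is the largest, then $w$ lies in at most $(\zeta_v+9k^{1000}\gamma_0)M_v$ copies.

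Now change the edges at $w$ so that, for $v'\ne v$, it is complete to $V_{v'}$ if $v\sim v'$ and
has no neighbors there otherwise. Then $w$ lies in at least $(1-3k^2\gamma_0)M_v$ copies, and
copies avoiding $w$ are unaffected. Extremality gives $\zeta_v\ge1-10k^{1000}\gamma_0$. It follows
that in the original graph, $w$ would form at most $60k^{1000}\gamma_0a$ wrong pairs if it were
placed in $V_v$.

Place every $w\in W$ in its part. Since $|W|\le\gamma_0a$, the result is a $\gamma_1$-partition.
\end{proof}

\subsection{Removing the wrong pairs}

\begin{lemma}\label{lem:nowrong}
The partition in Lemma~\ref{lem:absorb} has no wrong pairs.
\end{lemma}

\begin{proof}
Suppose that $u\in V_v$ and $u'\in V_{v'}$ form a wrong pair. Let $S$ be a copy containing both,
such that $Q=S\setminus\{u,u'\}$ is clean. We claim that some vertex of $Q$ forms a wrong pair with
$u$ or $u'$.

Assume otherwise. A vertex of $Q\cap V_v$ could then be distinguished from $u$ in $S$ only by $u'$,
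contrary to Lemma~\ref{lem:basic}. So $Q$ misses $V_v$, and likewise $V_{v'}$. Then $S$ is a
transversal with exactly one wrong pair, and it does not have the same number of edges as $H$. This
proves the claim.

By the claim and Lemma~\ref{lem:unclean}, the number of copies containing $u$ and $u'$ is at most
\[
 2\gamma_1a\,(3k/a)^3\,\E+k^{1000}\gamma_1\E/a^2=o(\E/a^2).
\]
On the other hand, there are at least $\E/(32a^2)$ transversals through $u$ and $u'$. All but a
fraction $3k^2\gamma_1$ of them contain no other wrong pair, and these become copies if the
adjacency of $u$ and $u'$ is reversed. This change increases the number of copies, contradicting
extremality.
\end{proof}

\subsection{Balancing and the conclusion}

We have shown that $G$ is a blow-up of $H$. Denote its part sizes by $n_1,\dots,n_k$. Since $H$ is
prime, every copy is a transversal or lies inside one part. So each part induces an extremal graph,
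and
\begin{equation}\label{eq:recursion}
 F(n)=\prod_in_i+\sum_iF(n_i).
\end{equation}
The following transfer argument is essentially the one in~\cite{KW}.

\begin{lemma}\label{lem:balance}
The sizes $n_i$ differ by at most one.
\end{lemma}

\begin{proof}
Write $\Delta_m=F(m)-F(m-1)$. Deleting a vertex lying in the fewest copies, and duplicating one
lying in the most, give the inequalities of Pippenger and Golumbic~\cite{PG}:
\[
 \frac k{m-1}F(m-1)\le\Delta_m\le\frac kmF(m)\qquad(m\ge2).
\]
In particular $\Delta_m\le m^{k-1}/(k-1)!$. For $3\le m\le4a$ it follows that
\[
 \Delta_m-\Delta_{m-1}\le\frac km\bigl(F(m)-F(m-2)\bigr)=\frac km(\Delta_m+\Delta_{m-1})
 \le\frac{2k(4a)^{k-2}}{(k-1)!}<\frac{a^{k-2}}{32}.
\]

Suppose that $t:=n_1-n_2-1\ge1$. Move a vertex from the first part to the second, and use extremal
graphs inside the parts. The product in~\eqref{eq:recursion} grows by
$t\prod_{i>2}n_i\ge t\E/(32a^2)\ge ta^{k-2}/32$. The sum decreases by
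$\Delta_{n_1}-\Delta_{n_2+1}<ta^{k-2}/32$. This contradicts extremality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for primitive $H$]
For $n<k$ there is nothing to prove. For $n\ge k$, every extremal graph is a blow-up of $H$ whose
parts are balanced and extremal. By induction on $n$, it is a balanced iterated blow-up.

Finally, \eqref{eq:recursion} gives $F(k^t)=k^{(t-1)k}+kF(k^{t-1})$. Hence
$F(k^t)/k^{tk}\to1/(k^k-k)$, which is the stated formula for $\ind(H)$.
\end{proof}

\section{The imprimitive case and the role of the hypotheses}\label{sec:limits}

By complementation, the next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}
For $m,r\ge2$, the graph $H=mK_r$ is not a fractalizer.
\end{proposition}

\begin{proof}
Let $k=mr$. The unique balanced iterated blow-up of $H$ on $k^2$ vertices has $m$ components, each
the join of $r$ graphs isomorphic to $H$. Let $c$ be the number of $r$-cliques in a component. For
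$i\ge2$, an induced $iK_r$ in a component is disconnected, so it lies in one of the $r$ joined
graphs. The number of copies of $H$ is therefore the coefficient of $x^m$ in $\phi(x)^m$, where
\[
 \phi(x)=1+cx+r\sum_{i\ge2}\binom mix^i .
\]
This coefficient is at most $(m\phi(1/m))^m\le(m+c+(e-2)k)^m<(c+2k)^m$.

A component has $rk(k-r)/2\ge2k$ nonedges. Extending each by $r-2$ vertices from distinct other
joined graphs gives distinct $r$-sets that are not cliques. Thus $\binom{rk}r\ge c+2k$. The graph
$mK_{rk}$ has $k^2$ vertices and $\binom{rk}r^m$ copies of $H$, so the iterated blow-up is not
extremal.
\end{proof}

\begin{remark}\label{rem:taylor}
Vertex-transitivity and linear separation do not suffice. Let $q\equiv1\pmod4$ be a prime power with
quadratic character $\chi$. Define $H$ on $\F_q\times\{\pm1\}$ by joining $(x,s)$ and $(y,t)$ when
$\chi(x-y)=st$. This is a Cayley graph on $k=2q$ vertices, and any two vertices are distinguished by
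at least $q-3$ others. Consequently, a balanced blow-up on $k+2$ vertices contains exactly four
copies.

Now add vertices $(\infty,\pm1)$, joining $(\infty,s)$ to all $(y,s)$ with $y\in\F_q$. This gives
the Taylor graph associated with $P_q$; see~\cite{BVM}. Translations are automorphisms of it. So is
the map $(x,s)\mapsto(-1/x,s\chi(x))$, extended by exchanging $(0,s)$ and $(\infty,s)$. Hence
deleting any of the $q+1\ge6$ pairs $\{(x,1),(x,-1)\}$ leaves a copy of $H$, and $H$ is not a
fractalizer.
\end{remark}

Theorem~\ref{thm:main} leaves finitely many strongly regular graphs undecided. It is natural to ask
whether every primitive one other than the pentagon is a fractalizer. Our estimates require $k$ to be
large, and they do not settle this even for the Paley graph on nine vertices or the Petersen graph.

\end{document}
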